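# Maximal regularity and the $H^\infty$-calculus for the Stokes operator on Lipschitz domains beyond the Helmholtz range

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every bounded Lipschitz domain in $\mathbb R^2$ or $\mathbb R^3$ we determine the exponents $1<p<\infty$ for which the no-slip Stokes operator on $L^p_\sigma$ has maximal regularity and a bounded $H^\infty$-calculus. Both hold for all $p\ge2$. For $p<2$ they hold if and only if the Helmholtz projection is bounded on $L^p$. In dimensions $d\ge4$ we obtain both up to and including $p=2d/(d-3)$. There even the resolvent estimate was known only up to slightly beyond $2d/(d-1)$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. Let $L^p_\sigma$ be the closure of $C^\infty_{c,\sigma}(\Omega)$ in $L^p(\Omega;\mathbb C^d)$, and let $\mathbb P$ be the orthogonal (Helmholtz) projection onto $L^2_\sigma$. The Stokes operator $A$ is the self-adjoint operator on $L^2_\sigma$ given by the form $\int\nabla u:\nabla\bar v$ on $H^1_0\cap L^2_\sigma$. Put $\Sigma_\omega=\{z\ne0:|\arg z|<\omega\}$.

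We say that *the Stokes semigroup exists on $L^p_\sigma$* if $e^{-tA}|_{L^2_\sigma\cap L^p}$ extends to a $C_0$-semigroup on $L^p_\sigma$. Its generator is denoted by $-A_p$. We call $p$ **good** if, in addition, $A_p$ is invertible and has the following two properties.

* **Bounded $H^\infty$-calculus of angle $0$.** The operator $A_p$ is sectorial of angle $0$, and $\|\psi(A_p)\|\le C_\omega\|\psi\|_\infty$ for every $\omega\in(0,\pi)$ and every bounded holomorphic $\psi$ on $\Sigma_\omega$.
* **Maximal regularity.** For $1<r<\infty$, the solution of $u'+A_pu=f$, $u(0)=0$, satisfies
$$\|u'\|_{L^r(0,\infty;L^p)}+\|A_pu\|_{L^r(0,\infty;L^p)}\le C\|f\|_{L^r(0,\infty;L^p_\sigma)}.$$

The problem is to find the good exponents.

### Previous results

The projection $\mathbb P$ is bounded on $L^p$ for $p$ in a neighbourhood of $[3/2,3]$, and of $[4/3,4]$ if $d=2$. These ranges are sharp [FMM, M].

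For $d\ge3$, Shen [S1] proved the resolvent estimate $\|\lambda(\lambda+A)^{-1}f\|_p\le C\|f\|_p$ for $p$ in a neighbourhood of $[\frac{2d}{d+1},\frac{2d}{d-1}]$. Kunstmann and Weis [KW] showed that these exponents are good, and Gabel and Tolksdorf [GT] did the same for $d=2$. To my knowledge these remain the best results on maximal regularity and the $H^\infty$-calculus in general Lipschitz domains; see the accounts in [KT, L]. For $C^1$ domains, where $\mathbb P$ is bounded on every $L^p$, Liang [L] recently proved maximal regularity for all $1<p<\infty$.

The resolvent estimate for solenoidal data has been extended up to $p=\infty$ by Geng and Shen [GS2] for $d=2$, and by Shen [S2] for $d=3$. Maximal regularity does not follow from such estimates by abstract arguments [F]. For $d\ge4$, Shen [S2] records that the range of [S1] is still the best known and that the sharp range is open.

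Shen [S2] also shows that the resolvent estimate for *arbitrary* forces requires $\mathbb P$ to be bounded. For solenoidal forces, he shows that it fails for $1<p\le q$ if uniqueness in the $L^q$ Helmholtz decomposition fails for some $q\in[\frac{2d}{d+2},2)$. This gives counterexamples for $p<3/2$ when $d\ge3$, and for $p<4/3$ when $d=2$.

### New results

**Theorem 1.** *There is $p_*=p_*(\Omega)$, with $p_*=\infty$ if $d\le3$ and $p_*>\frac{2d}{d-3}$ if $d\ge4$, such that $p$ is good in each of the following cases:*

*(a) $2\le p<p_*$;*

*(b) $p_*'<p<2$ and $\mathbb P$ is bounded on $L^p$.*

**Theorem 2.** *Let $d\ge2$ and $1<p<2$. Suppose that $\|\lambda(\lambda+A)^{-1}f\|_p\le C\|f\|_p$ for all $f\in L^2_\sigma$ and all large real $\lambda$. Then $\mathbb P$ is bounded on $L^p$.*

The hypothesis of Theorem 2 holds whenever the Stokes semigroup exists on $L^p_\sigma$. The problem is therefore solved in dimensions two and three, for each individual domain.

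**Corollary 3.** *Let $d\in\{2,3\}$ and $1<p<\infty$. The following are equivalent:*

1. *$p$ is good;*
2. *the Stokes semigroup exists on $L^p_\sigma$;*
3. *$p\ge2$, or $\mathbb P$ is bounded on $L^p$.*

For example, by [GS1] every $p\in(1,\infty)$ is good on a bounded convex domain in $\mathbb R^2$ or $\mathbb R^3$.

The table lists the exponents that are good on every bounded Lipschitz domain. Each finite endpoint can be passed by an amount depending on $\Omega$.

| dimension | previously known | this paper |
|---|---|---|
| $2$ | $[4/3,\,4]$ | $[4/3,\,\infty)$ |
| $3$ | $[3/2,\,3]$ | $[3/2,\,\infty)$ |
| $4$ | $[8/5,\,8/3]$ | $[3/2,\,8]$ |
| $d\ge4$ | $[\frac{2d}{d+1},\frac{2d}{d-1}]$ | $[\max\{\frac32,\frac{2d}{d+3}\},\frac{2d}{d-3}]$ |

For $d\ge4$ the resolvent estimate itself is new in the enlarged range. The lower endpoint is sharp for $d\le9$. I do not know whether the upper endpoint is sharp for $d\ge4$.

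### Method

The starting point is an idea of Tolksdorf [T]. For solenoidal data the pressure decays in $\lambda$, at the rate $|\lambda|^{-1/4}$ under the no-slip condition. Cutting off the data destroys this decay. One should therefore keep the pressure among the quantities being estimated, and localise by solving auxiliary problems on subdomains. In [T] this is carried out for Neumann-type conditions on convex domains.

We use a localised form of the no-slip decay. At scale $r$, the pressure is close to a harmonic function with zero Neumann data, with relative error $(r^2|\lambda|)^{-1/4}$. A Campanato iteration then controls the influence of the boundary layer. This reduces the Stokes resolvent to the resolvent of $-\Delta$ on $\mathbb R^d$, up to an absolutely integrable error. Estimating the pressure through the Neumann problem at scales above $|\lambda|^{-1/2}$ is also central to [GS2, S2], but we do not use their resolvent theorems.

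## 2. Preliminaries

Functions on $\Omega$, including derivatives taken in $\Omega$, are extended by zero. A field in $L^p(\Omega)$ lies in $L^p_\sigma$ exactly when its extension is divergence free in $\mathbb R^d$. Also $(L^2_\sigma)^\perp=\nabla H^1(\Omega)$; see [G, Ch. III].

Let $M$ be the Hardy–Littlewood maximal operator, and let $\Phi_r=r^{-d}\Phi(\cdot/r)$ be a smooth radial mollifier supported in $B(0,r)$. Put
$$\delta(x)=\operatorname{dist}(x,\partial\Omega),\qquad \Omega_r=\{x\in\Omega:\delta(x)<r\},\qquad W_r=\Omega_r\setminus\Omega_{r/2}.$$
Fix cutoffs $\chi_r\in C_c^\infty(\Omega;[0,1])$ with $\chi_r=0$ on $\Omega_r$, $\chi_r=1$ on $\Omega\setminus\Omega_{2r}$, and $|\nabla^k\chi_r|\le C_kr^{-k}$. Write
$$[F]_r(x)=\Big(r^{-d}\int_{B(x,r)}|F|^2\Big)^{1/2},\qquad \|F\|_{p,r}=\big\|[F]_r\big\|_{L^p(\mathbb R^d)}.$$
For $R\ge r$ and $p\ge2$, Fubini's theorem and the inequalities of Jensen and Minkowski give
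$$\int_{B(x,R)}|F|^2\le C\int_{B(x,2R)}[F]_r^2,\qquad \|F\|_{p,R}\le C\|F\|_{p,r}\le C\|F\|_p,\qquad \|k*F\|_{p,r}\le\|k\|_1\|F\|_{p,r}.\tag{2.1}$$
Since $\Omega$ is Lipschitz,
$$|\{\delta<t\}\cap B(x,R)|\le CtR^{d-1},\tag{2.2}$$
and Poincaré's inequality gives
$$[u]_r(x)\le C_K\,r\,[\nabla u]_{(K+1)r}(x)\qquad\text{if }u\in H_0^1(\Omega),\ \delta(x)\le Kr.\tag{2.3}$$

Fix $\vartheta\in(0,\pi)$. For $\lambda\in\Sigma_\vartheta$ we always write $\varepsilon=|\lambda|^{-1/2}$. The kernel $\mathcal K_\lambda$ of $\lambda(\lambda-\Delta)^{-1}$ on $\mathbb R^d$ satisfies
$$|\mathcal K_\lambda(y)|+\varepsilon|\nabla\mathcal K_\lambda(y)|\le k_\varepsilon(y):=C\varepsilon^{-1}|y|^{1-d}e^{-c|y|/\varepsilon},\qquad\|k_\varepsilon\|_1\le C.\tag{2.4}$$
Constants may depend on $\Omega$, $\vartheta$ and the exponents, but never on $\lambda$.

**Local domains.** There are $r_0>0$ and $\kappa\ge5$ such that for $x\in\overline\Omega$ and $r\le r_0$ there is a domain $D(x,r)$ with
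$$\Omega\cap B(x,r)\subset D(x,r)\subset\Omega\cap B(x,\kappa r).$$
It is a ball, or the part of a cylinder above a Lipschitz graph. After dilation by $1/r$, these domains have uniform Lipschitz character and are star-shaped with respect to balls of a fixed radius.

A *partition at scale $r$* is a family $\eta_\nu\in C_c^\infty(B(x_\nu,r))$, $x_\nu\in\overline\Omega$, with $\sum\eta_\nu=1$ on $\Omega$ and $|\eta_\nu|+r|\nabla\eta_\nu|\le C$, such that the balls $B(x_\nu,\kappa r)$ have bounded overlap.

We use four known facts, with constants uniform over $D=D(x,r)$.

**(F1) Nečas' inequality** [G, Ch. III]. If $\nabla\phi=F+\operatorname{div}H$ in $D$, and $\phi_D$ is the mean of $\phi$, then
$$\|\phi-\phi_D\|_{L^2(D)}\le Cr\|F\|_{L^2(D)}+C\|H\|_{L^2(D)}.$$

**(F2) The Neumann problem.** Let $v\in L^2(D)$ have mean zero, and let $-\Delta\zeta=v$ with zero Neumann data. With $\delta_D=\operatorname{dist}(\cdot,\partial D)$,
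$$\|\nabla\zeta\|_{L^2(\delta_D<t)}+t\|\nabla^2\zeta\|_{L^2(\delta_D>t)}\le C(tr)^{1/2}\|v\|_{L^2(D)}\qquad(t>0).$$
The same holds for $D=\Omega$ with $r=r_0$.

To see this, rescale and write $\zeta$ as a Newton potential, which lies in $H^2$, plus a harmonic function $h$ with $L^2$ Neumann data. By Jerison and Kenig [JK], the nontangential maximal function of $\nabla h$ is bounded in $L^2(\partial D)$ by $C\|v\|_2$. This bounds the first term. Interior estimates for $h$, summed over dyadic shells, bound the second.

**(F3) De Giorgi–Nash**, after flattening and even reflection. There is $\alpha>0$ such that, if $h\in H^1(D)$ and $\int_D\nabla h\cdot\nabla\zeta=0$ for all $\zeta\in C_c^\infty(B(x,r))$, then
$$\inf_c\,[1_\Omega(h-c)]_{\theta r}(x)\le C\theta^\alpha\inf_c\,[1_\Omega(h-c)]_r(x)\qquad(0<\theta\le1).$$

**(F4) The stationary Stokes system** ([BS, MW, GK]; see [S2, Lemma 2.2] for the uniform statement on cylinders). There is $s>\frac{2d}{d-1}$, with $\frac1s>\frac12-\frac1d$, such that for $D$ rescaled to unit size, $v\in H^1_0(D)$ and $\pi\in L^2(D)$,
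$$\|\nabla v\|_{L^s(D)}\le C\|-\Delta v+\nabla\pi\|_{W^{-1,s}(D)}+C\|\operatorname{div}v\|_{L^s(D)}.$$
Nonzero divergence is reduced to zero divergence by Bogovskiĭ's operator.

If $d\le3$ then $s>d$, and we put $p_*=\infty$. If $d\ge4$ we put $1/p_*=1/s-1/d$, so that $p_*>2d/(d-3)$.

**Lemma 4.** *Let $u\in H_0^1\cap L^2_\sigma$ and $-\Delta u+\nabla\pi=F\in L^2(\Omega)$. For $x\in\overline\Omega$ and $r\le r_0/2$,*
$$r^{-d/p_*}\|u\|_{L^{p_*}(B(x,r))}+r^{1-d/s}\|\nabla u\|_{L^s(B(x,r))}\le C\big[\,|u|+r|\nabla u|+r^2|F|\,\big]_{2\kappa r}(x).$$
*In particular, $A^{-1}:L^2_\sigma\to L^{p_*}$ is bounded.*

*Proof.* Rescale to $r=1$. Let $D=D(x,2)$, normalise $\pi_D=0$, and take $\eta\in C_c^\infty(B(x,2))$ equal to $1$ on $B(x,1)$. Then
$$-\Delta(\eta u)+\nabla(\eta\pi)=\eta F-2(\nabla u)\nabla\eta-u\Delta\eta+\pi\nabla\eta,\qquad \operatorname{div}(\eta u)=u\cdot\nabla\eta.$$
Bound $\pi$ by (F1) and apply (F4), using the embeddings $L^2\subset W^{-1,s}$, $H^1_0\subset L^s$ and $W^{1,s}_0\subset L^{p_*}$. The last assertion follows by a finite covering and the energy estimate. ∎

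## 3. Sources in the boundary layer

**Proposition 5.** *There are $\beta,\varepsilon_0,C>0$ with the following property. Let $\lambda\in\Sigma_\vartheta$ with $\varepsilon\le\varepsilon_0$. Suppose that $w\in H_0^1(\Omega;\mathbb C^d)$ and $\phi\in L^2(\Omega)$ satisfy*
$$w-\lambda^{-1}\Delta w+\nabla\phi=a,\qquad w-b\in L^2_\sigma,\tag{3.1}$$
*where $a,b\in L^2$ vanish outside $\Omega_{2\varepsilon}$. Put*
$$e=(|w|^2+\varepsilon^2|\nabla w|^2)^{1/2},\qquad g=|a|+|b|+\varepsilon|\operatorname{div}w|.$$
*Then, for $x\in\overline\Omega$ and $r\ge\varepsilon$,*
$$r^{1-d}\int_{B(x,r)}e^2\le C\sup_{R\ge r}\Big(\frac rR\Big)^\beta R^{1-d}\int_{B(x,R)}g^2.\tag{3.2}$$

Since $\operatorname{div}w=\operatorname{div}b$, the function $g$ also vanishes outside $\Omega_{2\varepsilon}$.

*Proof.* **Step 1: splitting the pressure.** Take a partition $(\eta_\nu)$ at scale $\varepsilon$, and let $c_\nu$ be the mean of $\phi$ on $D_\nu=D(x_\nu,\varepsilon)$. Put $\phi_1=\sum c_\nu\eta_\nu$ and $\phi_2=\phi-\phi_1$. In $\Omega$,
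$$\phi_2=\sum(\phi-c_\nu)\eta_\nu,\qquad\nabla\phi_1=-\sum(\phi-c_\nu)\nabla\eta_\nu.$$
By (F1) and (3.1), $\|\phi-c_\nu\|_{L^2(D_\nu)}\le C\varepsilon\|e+g\|_{L^2(D_\nu)}$. Hence the function
$$m=e+g+|\nabla\phi_1|+\varepsilon^{-1}|\phi_2|$$
satisfies
$$[m]_r\le C[e+g]_{3\kappa r}\quad(r\ge\varepsilon),\qquad\|m\|_2\le C\|e+g\|_2.\tag{3.3}$$
Fix $x$ and set
$$E(r)=[e]_r(x),\qquad G(r)=[g]_r(x),\qquad\Pi(r)=\inf_c\,[1_\Omega(\phi_1-c)]_r(x).$$
In Steps 2 and 3, let $0<\theta\le1/(6\kappa^2)$ and $\varepsilon/\theta\le r\le r_0$.

**Step 2: energy estimate.** Let $0\le\eta\le1$ be smooth. Testing (3.1) with $\eta^2w$ gives
$$\int\eta^2\big(|w|^2+\lambda^{-1}|\nabla w|^2\big)=\int\Big(\eta^2a\cdot\bar w-\lambda^{-1}\big((\nabla w)\nabla\eta^2\big)\cdot\bar w+\phi_2\operatorname{div}(\eta^2\bar w)-\eta^2\nabla\phi_1\cdot\bar w\Big).$$
For any constant $c$, the field $w-b$ is orthogonal to $\nabla(\eta^2(\phi_1-c))$. Therefore
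$$\int\eta^2\nabla\phi_1\cdot\bar w=\int\eta^2\nabla\phi_1\cdot\bar b-\int(\phi_1-c)\nabla\eta^2\cdot\overline{(w-b)}.$$
Since $|X+\lambda^{-1}Y|\ge c_\vartheta(X+\varepsilon^2Y)$ for $X,Y\ge0$, we obtain
$$\int\eta^2e^2\le C\int\eta^2mg+C\int|\nabla\eta|\big(\varepsilon m^2+|\phi_1-c|\,m\big).$$
With $\eta=1$, this and (3.3) give
$$\|m\|_2\le C\|g\|_2.\tag{3.4}$$
Next take $\eta=1$ on $B(x,\theta r)$, supported in $B(x,2\theta r)$. By (3.3),
$$E(\theta r)^2\le C_\theta\big(E(r)+G(r)\big)\Big(G(r)+\frac\varepsilon rE(r)+\frac{\Pi(r)}r\Big).$$
Young's inequality gives, for every $\tau>0$,
$$E(\theta r)\le\big(\tau+C_\theta(\varepsilon/r)^{1/2}\big)E(r)+C_{\theta,\tau}\big(G(r)+\Pi(r)/r\big).\tag{3.5}$$

**Step 3: localised pressure decay.** Put $F=\nabla\phi_1+w-b$. Then $|F|\le Cm$. In $\Omega\cap\{\delta>2\varepsilon\}$, equation (3.1) says that
$$F=\operatorname{div}H,\qquad H=\lambda^{-1}\nabla w-\phi_2I,\qquad|H|\le C\varepsilon m.$$
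Let either $D=D(x,\rho)$ with $\rho=r/(3\kappa^2)$, or $D=\Omega$ with $\rho=r_0$. Let $v\in H^1(D)$ have mean zero and satisfy
$$\int_D\nabla v\cdot\nabla\bar\zeta=\int_DF\cdot\nabla\bar\zeta\qquad\text{for all }\zeta\in H^1(D).$$
Choose $\zeta$ as in (F2). Let $\tilde\chi$ be a cutoff in $D$ that vanishes where $\delta_D<3\varepsilon$, equals $1$ where $\delta_D\ge6\varepsilon$, and has gradient at most $C/\varepsilon$. Since $\delta_D\le\delta$, we have $F=\operatorname{div}H$ near its support. By (F2),
$$\|v\|_{L^2(D)}^2=\int_D(1-\tilde\chi)F\cdot\nabla\bar\zeta-\int_DH:\nabla(\tilde\chi\nabla\bar\zeta)\le C(\varepsilon\rho)^{1/2}\|m\|_{L^2(D)}\|v\|_{L^2(D)}.\tag{3.6}$$
The function $h=\phi_1-v$ satisfies
$$\int_D\nabla h\cdot\nabla\bar\zeta=-\int_D(w-b)\cdot\nabla\bar\zeta\qquad\text{for all }\zeta\in H^1(D).$$
If $D=\Omega$, the right side always vanishes, so $h$ is constant. Then (3.4) and (3.6) give
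$$\inf_c\|\phi_1-c\|_{L^2(\Omega)}\le C\varepsilon^{1/2}\|g\|_2.\tag{3.7}$$
If $D=D(x,\rho)$, the right side vanishes for $\zeta\in C_c^\infty(B(x,\rho))$, so (F3) applies to $h$. With (3.6) and (3.3), this gives
$$\Pi(\theta r)\le C_0\theta^\alpha\Pi(r)+C_\theta(\varepsilon r)^{1/2}\big(E(r)+G(r)\big),\tag{3.8}$$
where $C_0$ is independent of $\theta$.

**Step 4: iteration.** Fix $\theta$ so small that $C_0\theta^\alpha\le\mu/2$, where $\mu=\theta^{\alpha/2}$. Put $\tau=\mu/4$, $L=2C_\theta/\mu$, and
$$Y(r)=\Pi(r)+L(\varepsilon r)^{1/2}E(r).$$
By (3.5) and (3.8),
$$\begin{aligned}Y(\theta r)\le{}&\Big(\frac\mu2+LC_{\theta,\tau}(\varepsilon/r)^{1/2}\Big)\Pi(r)\\&+\Big(\frac{3\mu}4+C_\theta(\varepsilon/r)^{1/2}\Big)L(\varepsilon r)^{1/2}E(r)+C(\varepsilon r)^{1/2}G(r).\end{aligned}$$
Hence there is a constant $N\ge1/\theta$ such that
$$Y(\theta r)\le\mu Y(r)+C(\varepsilon r)^{1/2}G(r)\qquad(N\varepsilon\le r\le r_0).$$

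Take $\varepsilon_0\le r_0/N$ and $\beta=\alpha/2$. Let $N\varepsilon\le r\le r_0$, and denote the supremum in (3.2) by $S^2$. Put $R_k=\theta^{-k}r$, and let $n$ be maximal with $R_n\le r_0$. Then
$$R_k^{1/2}G(R_k)\le\theta^{-k\alpha/4}S,\qquad \|g\|_2\le C\theta^{-n\alpha/4}S.$$
By (3.4) and (3.7), $Y(R_n)\le C\varepsilon^{1/2}\|g\|_2$. Iterating,
$$Y(r)\le\mu^nY(R_n)+C\sum_{k=1}^n\mu^{k-1}(\varepsilon R_k)^{1/2}G(R_k)\le C\varepsilon^{1/2}S.$$
Thus $rE(r)^2\le CS^2$, which is (3.2).

For $\varepsilon\le r<N\varepsilon$, use the estimate at radius $N\varepsilon$. For $r>r_0$, use (3.4). ∎

**Corollary 6.** *In the situation of Proposition 5, let $2<p<\infty$. Then*
$$\big\|[e]_r\big\|_{L^p(\Omega_r)}\le C(\varepsilon/r)^{\frac12-\frac1p}\|g\|_{p,\varepsilon}\qquad(r\ge\varepsilon),\tag{3.9}$$
$$\|w\|_{L^p(W_r)}\le C(\varepsilon/r)^{\frac12-\frac1p}\|g\|_{p,\varepsilon}\qquad(r\ge8\varepsilon).\tag{3.10}$$

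*Proof.* The function $[g]_\varepsilon$ vanishes where $\delta\ge3\varepsilon$. By (2.1), (2.2) and Hölder's inequality, for $R\ge\varepsilon$,
$$\Big(R^{1-d}\int_{B(x,R)}g^2\Big)^{p/2}\le C\varepsilon^{\frac p2-1}R^{1-d}\int_{B(x,2R)}[g]_\varepsilon^p.$$
So (3.2) gives
$$[e]_r(x)^p\le Cr^{-\frac p2}\varepsilon^{\frac p2-1}\sum_{k\ge0}2^{-k\beta}(2^kr)^{1-d}\int_{B(x,2^kr)}[g]_\varepsilon^p.$$
Integrate over $\Omega_r$ and use $|\Omega_r\cap B(y,2^kr)|\le Cr(2^kr)^{d-1}$. This proves (3.9).

For (3.10) it suffices to show that $|w(x)|\le C[w]_r(x)$ for $x\in W_r$. In $B(x,r/4)$ we have $a=0$ and $\operatorname{div}w=0$, so $\phi$ is harmonic there. Hence on $B(x,r/8)$,
$$|\nabla\phi|=|\Phi_{r/8}*\nabla\phi|=|(\lambda^{-1}\Delta\Phi_{r/8}-\Phi_{r/8})*w|\le C[w]_r(x).$$
On this ball $z=w+\nabla\phi$ solves $\lambda z=\Delta z$. For a cutoff $\eta\in C_c^\infty(B(x,r/8))$ equal to $1$ on $B(x,r/16)$,
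$$\eta z=\lambda^{-1}\mathcal K_\lambda*\Big(z\Delta\eta-2\sum_j\partial_j(z\,\partial_j\eta)\Big).$$
By (2.4), $|z(x)|\le C[z]_{r/8}(x)\le C[w]_r(x)$, and the claim follows. ∎

The next lemma shows that the Stokes resolvent differs from a cut-off free resolvent by a solution of (3.1).

**Lemma 7.** *Let $f\in L^2_\sigma$, $U=\lambda(\lambda+A)^{-1}f$ and $V=\mathcal K_\lambda*f$. Then $w=U-\chi_\varepsilon V$ satisfies (3.1), with*
$$g\le C\,1_{\Omega_{2\varepsilon}}\big(|f|+|V|+\varepsilon|\nabla V|\big).$$

*Proof.* Write $\chi=\chi_\varepsilon$. We have $U-\lambda^{-1}\Delta U+\nabla\phi=f$ for some $\phi\in L^2(\Omega)$. Also $V-\lambda^{-1}\Delta V=f$ and $\operatorname{div}V=0$. Hence the equation in (3.1) holds with
$$a=(1-\chi)f+\lambda^{-1}\big(2(\nabla V)\nabla\chi+V\Delta\chi\big),$$
and $\operatorname{div}w=-V\cdot\nabla\chi$.

The antisymmetric matrix $\Psi_{ij}=\lambda^{-1}(\partial_jV_i-\partial_iV_j)$ has row divergence $V-f$. Put $b=(1-\chi)f+\Psi\nabla\chi$. Then
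$$w-b=U-f-\operatorname{div}(\chi\Psi).$$
The last field is square integrable, compactly supported in $\Omega$, and divergence free by antisymmetry. So $w-b\in L^2_\sigma$. ∎

## 4. Proof of Theorem 1

For $f\in L^2_\sigma$ define
$$U_\lambda=\lambda(\lambda+A)^{-1}f,\qquad V_\lambda=\mathcal K_\lambda*f,\qquad T_\lambda f=U_\lambda-1_{\Omega\setminus\Omega_{4\varepsilon}}V_\lambda.$$

**Proposition 8.** *Let $2<p<p_*$ and $f\in L^p_\sigma$. On every ray $\lambda=\varepsilon^{-2}e^{i\varphi}$ with $|\varphi|<\vartheta$,*
$$\Big\|\int_0^\infty|T_\lambda f|\,\frac{d\varepsilon}\varepsilon\Big\|_{L^p(\Omega)}\le C\|f\|_p.$$

*Proof.* Since $U_\lambda=\lambda A^{-1}(f-U_\lambda)$, Lemma 4 gives $\|U_\lambda\|_p\le C\varepsilon^{-2}\|f\|_2$. Also $\Omega\setminus\Omega_{4\varepsilon}$ is empty for large $\varepsilon$. Hence $\|T_\lambda f\|_p\le C\varepsilon^{-2}\|f\|_p$ for $\varepsilon>\varepsilon_0$. It remains to treat $\varepsilon\le\varepsilon_0$, and we may take $\varepsilon_0$ small.

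Put $f^*=(M|f|^2)^{1/2}$ and $\mathfrak a(\varepsilon)=\|f^*\|_{L^p(W_\varepsilon)}$. As $p>2$,
$$\int_0^\infty\mathfrak a(\varepsilon)^p\,\frac{d\varepsilon}\varepsilon=(\log2)\|f^*\|^p_{L^p(\Omega)}\le C\|f\|_p^p.\tag{4.1}$$

Let $F=|f|+k_\varepsilon*|f|$. We have $(k_\varepsilon*|f|)^2\le Ck_\varepsilon*|f|^2$, and a convolution of radially decreasing kernels is radially decreasing. Therefore $[F]_\rho\le Cf^*$ for every $\rho>0$.

If $\delta(x)<9\varepsilon$, the interior cone condition gives $|W_\varepsilon\cap B(x,C\varepsilon)|\ge c\varepsilon^d$. For $y$ in this set, $[F]_{2\kappa\varepsilon}(x)\le Cf^*(y)$. Averaging in $y$ and integrating in $x$ gives
$$\int_{\{\delta<9\varepsilon\}}[F]_{2\kappa\varepsilon}^p\le C\mathfrak a(\varepsilon)^p.\tag{4.2}$$
Let $w,e,g$ be as in Lemma 7 and Proposition 5. By (2.4) and (4.2), $\|g\|_{p,\varepsilon}\le C\mathfrak a(\varepsilon)$.

We claim that, with $\gamma=\min\{\frac12-\frac1p,\frac1p-\frac1{p_*}\}>0$,
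$$\|T_\lambda f\|_{L^p(W_{2^j\varepsilon})}\le C2^{-\gamma|j|}\mathfrak a(\varepsilon)\qquad(j\in\mathbb Z).\tag{4.3}$$
For $j\ge3$ we have $T_\lambda f=w$ on this shell, and (3.10) applies.

For $j\le2$ we have $T_\lambda f=U_\lambda$ on the shell. Apply Lemma 4 at radius $\varepsilon$ to $U_\lambda=w+\chi_\varepsilon V_\lambda$, whose force is $\lambda(f-U_\lambda)$. With Hölder's inequality and (2.2), this gives, for $x\in\Omega_{9\varepsilon}$,
$$\varepsilon^{-d}\int_{B(x,\varepsilon)\cap W_{2^j\varepsilon}}|U_\lambda|^p\le C2^{j(1-p/p_*)}[e+F]_{2\kappa\varepsilon}(x)^p.$$
Integrate over $x\in\Omega_{9\varepsilon}$. The left side then dominates $c\|U_\lambda\|^p_{L^p(W_{2^j\varepsilon})}$. The right side is controlled by (4.2) and by (3.9) with $r=2\kappa\varepsilon$. This proves (4.3).

For fixed $x$ and $j$, the set $\{\varepsilon:x\in W_{2^j\varepsilon}\}$ has $d\varepsilon/\varepsilon$-measure $\log2$. Hölder's inequality, (4.3) and (4.1) give
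$$\Big\|\int_0^{\varepsilon_0}1_{W_{2^j\varepsilon}}|T_\lambda f|\,\frac{d\varepsilon}\varepsilon\Big\|_p\le C2^{-\gamma|j|}\|f\|_p.$$
Sum over $j$. ∎

*Proof of Theorem 1.* We first prove that
$$\|\psi(A)f\|_p\le C_\omega\|\psi\|_\infty\|f\|_p\qquad(f\in L^2_\sigma\cap L^p)\tag{4.4}$$
for every bounded holomorphic $\psi$ on $\Sigma_\omega$. For $p=2$ this is the spectral theorem.

Let $2<p<p_*$, and suppose first that $\psi$ decays like a power at $0$ and at $\infty$. Take $\Gamma=\partial\Sigma_{\omega/2}$ and $\vartheta>\pi-\omega/2$. Then
$$\psi(A)f=\frac1{2\pi i}\int_\Gamma\psi(z)U_{-z}\frac{dz}z.$$
Proposition 8 bounds the contribution of $T_{-z}f$. What remains at the point $x$ is $I_\rho(x)$ with $\rho=\delta(x)/4$, where
$$I_\rho=\frac1{2\pi i}\int_{\Gamma_\rho}\psi(z)V_{-z}\frac{dz}z,\qquad\Gamma_\rho=\Gamma\cap\{|z|\ge\rho^{-2}\}.$$

We estimate $I_\rho$ as in Cotlar's inequality. Let $h=\psi(-\Delta)f$ on $\mathbb R^d$. By Mikhlin's theorem, $\|h\|_p\le C\|\psi\|_\infty\|f\|_p$. We have
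$$I_\rho=h-\Phi_\rho*h+\frac1{2\pi i}\int_{\Gamma_\rho}\psi(z)\,\Phi_\rho*V_{-z}\frac{dz}z-\frac1{2\pi i}\int_{\Gamma\setminus\Gamma_\rho}\psi(z)\,(V_{-z}-\Phi_\rho*V_{-z})\frac{dz}z.$$
By (2.4),
$$|V_\lambda-\Phi_\rho*V_\lambda|\le C\rho M(\nabla V_\lambda)\le C(\rho/\varepsilon)MMf,$$
$$|\Phi_\rho*V_\lambda-\Phi_\rho*f|=|\lambda^{-1}(\Delta\Phi_\rho)*V_\lambda|\le C(\varepsilon/\rho)^2MMf.$$
Use the first bound on $\Gamma\setminus\Gamma_\rho$, where $\varepsilon>\rho$, and the second on $\Gamma_\rho$. By Cauchy's theorem, $\int_{\Gamma_\rho}\psi\,dz/z$ equals an integral over a circular arc, so it is bounded by $C\|\psi\|_\infty$. Thus
$$\sup_\rho|I_\rho|\le C\big(Mh+\|\psi\|_\infty MMf\big)\quad\text{a.e.},$$
and (4.4) follows.

For general $\psi$, apply this to $\psi(z)\frac{nz}{1+nz}\frac n{n+z}$, and let $n\to\infty$ using the spectral theorem and Fatou's lemma.

In case (b), (4.4) follows by duality from case (a) for $p'$. Indeed,
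$$\langle\psi(A)f,v\rangle=\langle f,\psi^*(A)\mathbb Pv\rangle\qquad(v\in L^{p'}),\qquad\psi^*(z)=\overline{\psi(\bar z)}.$$

By (4.4), $e^{-tA}$ extends to a bounded semigroup on $L^p_\sigma$. It is strongly continuous, because $\|e^{-tA}v-v\|_p\le Ct\|\Delta v\|_p$ for $v\in C^\infty_{c,\sigma}$. Taking $\psi(z)=\lambda/(\lambda+z)$ shows that the resolvents of $A$ off $[0,\infty)$ extend to $L^p_\sigma$. By the Laplace transform and the resolvent identity, they are the resolvents of $A_p$. So $A_p$ is sectorial of angle $0$, and (4.4) is its bounded $H^\infty$-calculus.

Invertibility follows from Lemma 4, by duality in case (b). Finally, $L^p_\sigma$ is a UMD space, being a closed subspace of $L^p$. On such a space a bounded $H^\infty$-calculus of angle less than $\pi/2$ implies maximal regularity [KaW, W]. ∎

## 5. Proof of Theorem 2

Put $q=p'>2$ and $R_t=(1+t^2A)^{-1}$. By hypothesis, $\|R_tv\|_p\le C\|v\|_p$ for $v\in L^2_\sigma$ and $0<t\le t_0$. We may assume $t_0\le\varepsilon_0$. By duality it suffices to bound $\mathbb P$ on $L^q$.

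For $f\in L^q(\Omega;\mathbb C^d)$ put $v=\mathbb Pf$ and $u_t=R_tv$.

### Step 1: a gradient estimate

We claim that
$$t\|\nabla u_t\|_{q,t}\le C\|f\|_q\qquad(0<t\le t_0).\tag{5.1}$$
Write $u=u_t$. For $\varphi\in L^2_\sigma$,
$$|\langle u,\varphi\rangle|=|\langle f,R_t\varphi\rangle|\le C\|f\|_q\|\varphi\|_p.$$
By Hahn–Banach, $u=\mathbb Pf_1$ for some $f_1$ with $\|f_1\|_q\le C\|f\|_q$. Let $\xi=\operatorname{curl}u:=\nabla u-(\nabla u)^\top$. In $\Omega$ we then have, for some $\pi$,
$$-t^2\Delta u+\nabla\pi=f-f_1,\qquad\xi=\operatorname{curl}f_1,\qquad-t^2\Delta\xi=\operatorname{curl}(f-f_1).\tag{5.2}$$

*Reduction to the vorticity.* On $\mathbb R^d$ we have $\nabla u=\mathcal R\xi$, where $\mathcal R$ is a matrix of second-order Riesz transforms. First,
$$\|\mathcal R(\Phi_t*\xi)\|_{q,t}\le C\|\Phi_t*\xi\|_q\le C\|\xi\|_{q,t}.$$
Second, the operator $\xi\mapsto\mathcal R(\xi-\Phi_t*\xi)$ is bounded on $L^2$, and its kernel is $O(t|y|^{-d-1})$ for $|y|>2t$. Hence
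$$[\mathcal R(\xi-\Phi_t*\xi)]_t\le C\sum_{k\ge2}2^{-k}[\xi]_{2^kt}.$$
By (2.1), these two bounds give
$$\|\nabla u\|_{q,t}\le C\|\xi\|_{q,t}.\tag{5.3}$$

*Away from the boundary.* Let $0<\tau<1$, $y\in\Omega\setminus\Omega_{\tau t}$ and $\rho=\tau t/4$. Let $\xi_0\in H_0^1(B(y,2\rho))$ solve the last equation in (5.2). Then
$$\|\xi_0\|_2\le C\rho t^{-2}\|f-f_1\|_{L^2(B(y,2\rho))}.$$
As $\xi-\xi_0$ is harmonic, on $B(y,\rho)$ we have
$$\xi=\xi_0-\Phi_\rho*\xi_0+\Phi_\rho*\operatorname{curl}f_1.$$
A covering argument yields
$$[1_{\Omega\setminus\Omega_{\tau t}}\xi]_t\le C_\tau t^{-1}\big[\,|f|+|f_1|\,\big]_{2t}.\tag{5.4}$$

*Near the boundary.* If $B(x,t)$ meets $\Omega_{\tau t}$, it lies in a ball of radius $3t$ centred on $\partial\Omega$. Apply Lemma 4 on that ball to the first equation in (5.2). With Hölder's inequality, (2.2) and (2.3), this gives
$$[1_{\Omega_{\tau t}}\xi]_t\le C\tau^{\frac12-\frac1s}\big[\,|\nabla u|+t^{-1}|f-f_1|\,\big]_{Ct}.\tag{5.5}$$

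Combining (5.3)–(5.5),
$$\|\nabla u\|_{q,t}\le C\tau^{\frac12-\frac1s}\|\nabla u\|_{q,t}+C_\tau t^{-1}\|f\|_q.$$
The left side is finite because $\nabla u\in L^2$. A small choice of $\tau$ proves (5.1).

### Step 2: a bound on each shell

We claim that
$$\|\mathbb Pf\|_{L^q(W_r)}\le C\|f\|_q\qquad(r>0).\tag{5.6}$$
Let $v_0$ be the Helmholtz projection of $f$ in $\mathbb R^d$, so that $\|v_0\|_q\le C\|f\|_q$. In $\Omega$ the field $v-v_0$ is a divergence-free gradient, hence harmonic. For $r>t_0$, (5.6) follows from interior estimates and the $L^2$ bound.

Let $r\le t_0$ and $\rho=r/8$. On $W_r$ we have $v=v_0-\Phi_\rho*v_0+\Phi_\rho*v$, so it suffices to bound $\Phi_\rho*v$ there. Since $t\partial_tR_t=-2(1-R_t)R_t$,
$$v=u_\rho+2\int_0^\rho(u_t-R_tu_t)\,\frac{dt}t,\tag{5.7}$$
as an improper integral in $L^2$. By (2.3) and (5.1), $\|\Phi_\rho*u_\rho\|_{L^q(W_r)}\le C\|f\|_q$.

For $t\le\rho$, apply Lemma 7 with $\lambda=t^{-2}$ and datum $u_t$. Thus $V=\mathcal K_\lambda*u_t$ and $w=R_tu_t-\chi_tV$. Since $V-u_t=t^2\Delta V$, (2.4) gives
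$$|V-u_t|+t|\nabla V|\le Ct\,k_t*|\nabla u_t|.$$
By (2.1), (2.3) and (5.1),
$$\|g\|_{q,t}+t\|\nabla V\|_{q,t}\le C\|f\|_q.$$
Within distance $\rho$ of $W_r$ we have $\chi_t=1$, so $R_tu_t-u_t=w+t^2\Delta V$ there. Hence on $W_r$,
$$|\Phi_\rho*(R_tu_t-u_t)|\le C[w]_r+C(t/r)[t\nabla V]_r.$$
By (3.9) and (2.1), the $L^q(W_r)$ norm of the right side is at most $C(t/r)^{\frac12-\frac1q}\|f\|_q$. Integrating in (5.7) proves (5.6).

### Step 3: from shells to the whole domain

Let $\Lambda_j$ be multiplication by the indicator of $W_{2^{-j}}$. There is $j_0$ such that $\Lambda_j=0$ for $j<j_0$. By (5.6), the operators $\Lambda_i\mathbb P$ are uniformly bounded on $L^q$. We improve this to
$$\|\Lambda_i\mathbb P\Lambda_j\|_{L^q\to L^q}\le C2^{-\tau|i-j|}\quad\text{for some }\tau>0.\tag{5.8}$$
Young's inequality in $\ell^q$ then shows that $\mathbb P$ is bounded on $L^q$. The argument is in the spirit of Datko's theorem on exponential stability.

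*An operator that preserves gradients.* Let $\rho=2^{-l}\le r_0$, and take a partition $(\eta_\nu)$ at scale $\rho$. On the star-shaped domain $D(x_\nu,\rho)$, Sobolev's integral representation gives an operator $Q_\nu$, with kernel bounded by $C|x-y|^{1-d}$, such that $Q_\nu\nabla h=h-c_\nu(h)$ for a constant $c_\nu(h)$. Put
$$\zeta_\nu=(1-\chi_\rho)\eta_\nu,\qquad K_lF=-\sum_\nu(Q_\nu F)\nabla\zeta_\nu,\qquad S_l=\chi_\rho+K_l.$$
For $h\in H^1(\Omega)$,
$$S_l\nabla h=\nabla\Big(\chi_\rho h+\sum_\nu c_\nu(h)\zeta_\nu\Big).$$
Hence $\mathbb PS_l\mathbb P=\mathbb PS_l$ on $L^2$. Subtracting the adjoint identity gives
$$\mathbb P(K_l-K_l^*)\mathbb P=\mathbb PS_l-S_l^*\mathbb P.\tag{5.9}$$

The kernel of $K_l$ is bounded by $C\rho^{-1}|x-y|^{1-d}$. It vanishes unless $x,y\in\Omega_{C\rho}$ and $|x-y|\le C\rho$. By (2.2), applied on dyadic annuli,
$$\int_{\Omega_t\cap B(x,C\rho)}\rho^{-1}|x-y|^{1-d}\,dy\le C(t/\rho)^{1/2}.$$
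Schur's test gives, with $\sigma=1/(2q)$,
$$\|\Lambda_iK_l\Lambda_k\|_{L^q\to L^q}+\|\Lambda_iK_l^*\Lambda_k\|_{L^q\to L^q}\le C2^{-\sigma|i-l|-\sigma|k-l|}.\tag{5.10}$$

*Averaging over intermediate scales.* Fix $j\ge j_0$ and $f=\Lambda_jf$ with $\|f\|_q\le1$. With $v=\mathbb Pf$, put
$$b_i=\|\Lambda_iv\|_q,\qquad\tilde b_l=2^{-\sigma|l-j|}+\sum_k2^{-\sigma|k-l|}b_k.$$
By (5.6), $b_i\le C$. Fix an integer $n_1\ge2$ with $2^{-j_0-n_1}\le r_0$.

Let $i\ge j_0$, and let $l$ lie between $i$ and $j$, at distance at least $n_1$ from both. Then $\chi_{2^{-l}}$ equals $1$ on one of the shells $W_{2^{-i}},W_{2^{-j}}$ and $0$ on the other. So (5.9) gives
$$\pm\Lambda_iv=\Lambda_i\mathbb Pz_l+\Lambda_iz_l',\qquad z_l=(K_l-K_l^*)v-K_lf,\quad z_l'=K_l^*v.\tag{5.11}$$
The sign is that of $i-j$ and does not depend on $l$. By (5.10),
$$\|\Lambda_kz_l\|_q+\|\Lambda_kz_l'\|_q\le C2^{-\sigma|k-l|}\tilde b_l.$$
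The shells are disjoint. Hence, for any set $I$ of $n$ such indices $l$, Young's inequality gives
$$\Big\|\sum_{l\in I}z_l\Big\|_q+\Big\|\sum_{l\in I}z_l'\Big\|_q\le Cn^{1/q}\max_{l\in I}\tilde b_l.$$
Suppose that $|i-j|\ge n+2n_1$. Sum (5.11) over the $n$ admissible indices nearest to $i$, and apply (5.6) to $\sum z_l$. Dividing by $n$,
$$b_i\le C_1n^{-1/p}\max_{|l-i|\le n+n_1}\tilde b_l,\tag{5.12}$$
with $C_1$ independent of $n$.

*Exponential decay.* Let
$$\tau=\min\Big\{\frac\sigma2,\frac1{n+2n_1}\Big\},\qquad\mu_i=2^{\tau\min\{|i-j|,N\}},\qquad B=\sup_i\mu_ib_i<\infty,$$
where $N\in\mathbb N$ is arbitrary. Since $\mu_l\le2^{\tau|k-l|}\mu_k$, we have $\mu_l\tilde b_l\le C_2(1+B)$, with $C_2$ depending only on $\sigma$. Fix $n$ so large that $2C_1C_2n^{-1/p}\le1/2$.

If $|i-j|\ge n+2n_1$, then (5.12) gives $\mu_ib_i\le(1+B)/2$. For the remaining $i$, we have $\mu_ib_i\le2b_i\le C$. Thus $B\le C$, independently of $N$, $j$ and $f$. Letting $N\to\infty$ proves (5.8), and with it Theorem 2. ∎
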